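\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{comments}[thm]{Comments}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\res}{\operatorname{Res}}

\begin{document}

\title{Failure of seminormality for generic projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Generic projections of smooth varieties to hypersurfaces are seminormal.
We prove that this fails in every codimension $c\geq 2$, which disproves the
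Andreotti--Bombieri--Holm conjecture in all of these codimensions.
There is an absolute constant $C$ such that every smooth complex projective
variety of dimension $\geq Cc$, in every Veronese embedding of degree
$\geq 2$, is a counterexample.
\end{abstract}

\maketitle

\begin{defn}\label{basic.defn}
We work over $\CC$, so seminormality and weak normality are the same.
Let $X\subset \PP^r$ be a smooth projective variety of dimension $N$ and fix
$c,d\geq 1$. Any $N+c+1$ forms of degree $d$ without common zeros on $X$
define a finite morphism $\pi:X\to \PP^{N+c}$. If the forms are general, then
$\pi(X)$ is called a {\it generic projection of codimension $c$} of the $d$th
Veronese embedding of $X$.

Next let $\pi:X\to P$ be any finite morphism of reduced varieties or complex
spaces, with reduced image $Y$. The functions that are constant on the fibers
of $\pi$ form a coherent $\OO_Y$-algebra
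${\mathcal S}(\pi)\subset \pi_*\OO_X$. We set
$\TT(\pi):={\mathcal S}(\pi)/\OO_Y$. Thus $\TT(\pi)$ is the middle cohomology
of the complex of sheaves on $P$
$$
\OO_P\longrightarrow \pi_*\OO_X\xrightarrow{\,p_1^*-p_2^*\,}
\OO_{\red(X\times_PX)}.
\eqno{(\ref{basic.defn}.1)}
$$
Its formation commutes with analytification and with products by a manifold.
The morphism $\spec_Y{\mathcal S}(\pi)\to Y$ is finite and bijective, with
reduced source. Therefore, if $\TT(\pi)\neq 0$ then $Y$ is not seminormal.
\end{defn}

\begin{thm}\label{main.thm}
There is a constant $C$ with the following property. Let $c,d\geq 2$ and let
$X\subset \PP^r$ be a smooth projective variety of dimension $\geq Cc$. Then
the generic projection of codimension $c$ of the $d$th Veronese embedding of
$X$ is not seminormal.
\end{thm}

A single local algebra accounts for all of these examples. The facts that we
need about stable germs are collected in Section \ref{stable.sec}.

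\begin{thm}\label{local.thm}
There is an $n$ with the following property. Let $c\geq 2$ and let
$h:(\CC^N,0)\to (\CC^{N+c},0)$ be a stable germ whose local algebra is
$$
Q:=\CC[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2).
$$
Then $\TT(h)_0\neq 0$. Hence the image of $h$ is not seminormal.
\end{thm}

\begin{cor}\label{resultant.cor}
With $n$ as above, let $c\geq 2$ and $e\geq n$. The variety of those
$(n+c)$-tuples of forms of degree $e$ that have a common zero in $\PP^n$ is not
seminormal.
\end{cor}

\begin{comments}\label{comms}
The proof has the following steps.
\begin{itemize}
\item We write down a solution of $u^2=0$ in an exterior algebra such that
near $u$ some of the equations are redundant
(Proposition \ref{pair.prop} and Lemma \ref{rigid.lem}).
\item This gives a polynomial on a diagonal of $(\CC^n)^j$ that vanishes along
the smaller diagonals, but has no symmetric extension to $(\CC^n)^j$
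(Theorem \ref{poly.thm}).
\item Summing this polynomial over the roots of a deformation of $Q$ gives a
nonzero section of $\TT$ (Proposition \ref{g.prop}).
\item There are stable germs with local algebra $Q$ that are given by quadrics,
and they persist in generic projections (Section \ref{proj.sec}).
\end{itemize}

(\ref{comms}.1) The question whether generic projections are weakly normal goes
back to Bombieri \cite[p.209]{Bom} and Andreotti--Holm \cite[p.91]{AH}.
For $c=1$ the answer is positive, by Greco--Traverso \cite[3.7]{GT}; see
\cite{RZ, Zaa} and the account in \cite{DM} for arbitrary characteristic.
In higher codimension the expected positive answer is known as the
Andreotti--Bombieri--Holm conjecture. Positive results for special classes of
singularities are due to Adkins \cite{Adk}, Zaare-Nahandi \cite{Zaa} and
Haghighi--Roberts--Zaare-Nahandi \cite{HRZ}. We know of no earlier
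counterexample. The stronger property of being semi-log canonical was known to
fail for generic projection hypersurfaces of large dimension \cite{Doh}.

(\ref{comms}.2) Apart from the value of $C$, none of the numerical assumptions
of Theorem \ref{main.thm} can be weakened. The case $c=1$ is excluded by
\cite{GT}. For $d=1$ linear spaces have smooth projections. If $c>N$ then a
generic projection is isomorphic to $X$, so the bound on $N$ has to grow
linearly with $c$. The proof gives $C=2^n(n+2)$. We have not computed $n$.

(\ref{comms}.3) Koll\'ar \cite{Kol} shows that seminormality is a punctual
property, and asks about the associated primes of height $\geq 2$ of
$R^{\rm n}/R$, where $R^{\rm n}$ is the normalization of a domain $R$. These
are the primes where the punctual conditions are hard to control. A
hypersurface has none, which explains the case $c=1$. In our examples
$R^{\rm n}/R$ has an embedded prime (Remark \ref{embedded.rem}).

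(\ref{comms}.4) Three of the ideas used below are borrowed. The weight argument
in Lemma \ref{rigid.lem} is an exterior algebra version of the method of
trivial negative tangents for Hilbert schemes \cite{IE, Jel}. The duality
between the equation $u^2=0$ and symmetric functions that vanish on diagonals
appears, in one variable, in \cite{SF}. The passage from anticommuting to
commuting variables is the usual transposition of Schur functors.
\end{comments}

\section{Elements of square zero}

Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_t$. We give
each $\theta_\alpha$ a positive integer weight, and write $\Lambda_{<s}$
(resp.\ $\Lambda_{\geq s}$) for the span of the monomials of weight $<s$
(resp.\ $\geq s$). The words {\it even} and {\it odd} always refer to the
degree, not to the weight. We write $\partial_\alpha$ for the left derivative
with respect to $\theta_\alpha$. Tensor products of superalgebras follow the
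sign rule.

\begin{prop}\label{pair.prop}
For suitable $t$ and weights, there are even, weighted homogeneous elements
$u,a\in \Lambda$ with the following properties, where $s$ is the weight of $u$.
\begin{enumerate}
\item $u^2=0$.
\item If $v\in \Lambda_{<s}$ and $uv=0$ then
$v\in \sum_\alpha \Lambda\cdot\partial_\alpha u$.
\item $au=0$ and $a\,\partial_\alpha u=0$ for every $\alpha$.
\item $a\in \Lambda_{<2s}$ and $a\notin u\Lambda$.
\end{enumerate}
\end{prop}

Proof. We use 31 variables. One of them, $\eta$, has weight 7. The others have
weight 1 and form ten {\it triples} $\zeta_{i,1},\zeta_{i,2},\zeta_{i,3}$, for
$1\leq i\leq 10$. Divide the triples into three {\it blocks}
$B_1=\{1,2,3\}$, $B_2=\{4,5,6\}$ and $B_3=\{7,8,9,10\}$. Set
$$
\omega:=\sum_{i=1}^{10}\zeta_{i,1}\zeta_{i,2}\zeta_{i,3},\qquad
y_\nu:=\sum_{k=1}^3\prod_{i\in B_\nu}\zeta_{i,k},\qquad y:=y_1y_2y_3,
$$
where products are taken in increasing order. Finally set
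$$
u:=\eta\omega+y\qtq{and} a:=\eta\, y_1y_2\,\mu,\qtq{where}
\mu:=\zeta_{7,1}\zeta_{7,2}\zeta_{8,1}\zeta_{9,1}\zeta_{10,1}.
$$
Both are even, $u$ has weight $s=10$ and $a$ has weight 18.

The elements $y_1,y_2$ are odd, so $y_1^2=y_2^2=0$. Every monomial of $y$ and of
$a$ contains a variable from each triple, so $\omega y=\omega a=0$.
These imply (1) and $au=0$. The derivatives of $u$ are
$$
\frac{\partial u}{\partial \eta}=\omega\qtq{and}
\frac{\partial u}{\partial \zeta_{i,k}}=
-\eta\frac{\partial \omega}{\partial \zeta_{i,k}}+
\frac{\partial y}{\partial \zeta_{i,k}}.
$$
Every derivative of $y$ is divisible by $y_1$ or by $y_2$. This proves (3).

For the other two claims, call a monomial in the $\zeta_{i,k}$ {\it sparse} if
it has degree $\leq 2$ and contains at most one variable from each triple.
The 27 monomials of $y$ are obtained by choosing an index
$k_\nu\in\{1,2,3\}$ for each block.
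\medskip

{\it Claim \ref{pair.prop}.5.} Let $M$ run through the sparse monomials and
$M'$ through the monomials of $y$. The nonzero products $M'M$ are distinct, even
up to sign. For each $M$ at least one of them is nonzero, and exactly 18 are
nonzero if $\deg M=1$.
\medskip

Indeed, each block has a triple that does not occur in $M$. From this triple
$M'M$ contains exactly one variable, and this determines $k_\nu$. So $M'M$
determines $M'$ and $M$. Each variable of $M$ excludes one value of one
$k_\nu$, which gives the last two assertions.

Let $\operatorname{pr}$ be the linear map that kills the monomials containing a
whole triple and fixes the other monomials. It kills all multiples of $\omega$.
Write $v\in\Lambda$ as $v=\eta v_1+v_0$, where $v_0,v_1$ do not involve $\eta$.
Then
$$
uv=\eta(\omega v_0+yv_1)+yv_0.
\eqno{(\ref{pair.prop}.6)}
$$

To prove (2), assume that $v\in\Lambda_{<10}$ and $uv=0$. Then
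$\deg v_1\leq 2$, $\deg v_0\leq 9$ and $\operatorname{pr}(yv_1)=0$. Write
$v_1=v'+v''$, where $v'$ is a combination of sparse monomials and $v''$ is a
combination of the monomials $\partial\omega/\partial\zeta_{i,k}$. We have
$\operatorname{pr}(yv'')=0$ and $\operatorname{pr}(yv')=yv'$. Thus $v'=0$ by
(\ref{pair.prop}.5).

The elements $\partial u/\partial\zeta_{i,k}$ have weight 9, and differentiating
$u^2=0$ shows that they are killed by $u$. After adding a linear combination of
them to $v$, we may assume that $v_1=0$. Then $\omega v_0=0$. Multiplication by
$\omega$ is a differential on the exterior algebra of the $\zeta_{i,k}$, and this
complex is the tensor product of ten complexes, one for each triple. Each factor
has homology only in degrees 1 and 2. By the K\"unneth formula, the product has
no homology in degrees $\leq 9$. So $v_0$ is a multiple of
$\omega=\partial u/\partial\eta$, proving (2).

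Finally assume that $a=uv$. We may take $v$ to have weight 8, so $v_1$ is
linear. Applying $\operatorname{pr}$ to the coefficient of $\eta$ in
(\ref{pair.prop}.6) gives $yv_1=y_1y_2\mu$. The right side has 9 monomials. By
(\ref{pair.prop}.5), the left side is zero or has at least 18 monomials. This
contradiction proves (4). \qed
\medskip

From now on we fix such $\Lambda,u,a$, and denote the variables by
$\theta_1,\dots,\theta_t$.

\begin{lem}\label{rigid.lem}
Let $(A,\mm)$ be a finite dimensional, local, supercommutative $\CC$-algebra and
$\epsilon\in\mm$ an even element such that $\mm\epsilon=0$. Assume that there is
an even $U\in A\otimes\Lambda$ such that
$$
U\equiv u \bmod \mm\qtq{and} U^2=\epsilon a.
\eqno{(\ref{rigid.lem}.1)}
$$
Then $\epsilon=0$.
\end{lem}

Proof. Write $U=U'+\delta$, where $U'\in A\otimes\Lambda_{\geq s}$ and
$\delta\in A\otimes\Lambda_{<s}$. Set $\mm_i:=\mm^i+\CC\epsilon$. We show by
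induction that for every $i\geq 1$ there is a solution of (\ref{rigid.lem}.1)
with $\delta\in\mm_i\otimes\Lambda$. This holds for $i=1$.

Assume that it holds for $i$. Since $\mm\cdot\mm_i\subset\mm_{i+1}$, we have
$$
0\equiv U^2\equiv (U')^2+2u\delta \mod \mm_{i+1}.
$$
Here $(U')^2\in A\otimes\Lambda_{\geq 2s}$ and
$u\delta\in A\otimes\Lambda_{<2s}$, hence $u\delta\equiv 0$. We apply
(\ref{pair.prop}.2) to the coordinates of $\delta$ in a basis of
$\mm_i/\mm_{i+1}$, and get $h_\alpha\in\mm^i\otimes\Lambda$ such that
$$
\delta\equiv \textstyle{\sum}_\alpha h_\alpha\,\partial_\alpha u
\mod \mm_{i+1}.
$$
Since $\delta$ is even and the $\partial_\alpha u$ are odd, we can take the
$h_\alpha$ to be odd. Let $\tau$ be the $A$-algebra automorphism of
$A\otimes\Lambda$ given by $\theta_\alpha\mapsto\theta_\alpha-h_\alpha$. It is
the identity modulo $\mm$, so it fixes $\epsilon a$. Thus $\tau(U)$ is another
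solution of (\ref{rigid.lem}.1). By Taylor's formula,
$$
\tau(U)\equiv U-\textstyle{\sum}_\alpha h_\alpha\,\partial_\alpha u\equiv U'
\mod \mm_{i+1}.
$$
This completes the induction.

For large $i$ we get a solution with $\delta=\epsilon v$ for some
$v\in\Lambda_{<s}$. Then $\epsilon a=(U')^2+2\epsilon uv$. The terms of weight
$<2s$ give that $\epsilon(a-2uv)=0$. Since $a\notin u\Lambda$, this forces
$\epsilon=0$. \qed

\section{Symmetric polynomials}

In this section $w_1,\dots,w_j$ denote points of $\CC^n$. We grade the
polynomials in these points by ${\mathbb N}^n$, giving the $p$th coordinate of
every point the $p$th basis vector as its degree.

\begin{thm}\label{poly.thm}
There are integers $n>j\geq 2$ and a polynomial $f(w_2;w_3,\dots,w_j)$ of
multidegree $(1,\dots,1)$ with the following properties.
\begin{enumerate}
\item $f$ is symmetric in $w_3,\dots,w_j$.
\item $f$ vanishes along $(w_i=w_k)$ for $3\leq i<k\leq j$.
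\item $f$ vanishes to order $\geq 2$ along $(w_2=w_i)$ for $3\leq i\leq j$.
\item There is no polynomial $F$, symmetric in $w_1,\dots,w_j$, such that
$$
F(w_2,w_2,w_3,\dots,w_j)=f(w_2;w_3,\dots,w_j).
$$
\end{enumerate}
\end{thm}

We first prove the analog for anticommuting variables. View
$\Lambda^{\otimes j}$ as the exterior algebra on variables
$\theta^{(i)}_\alpha$, for $1\leq i\leq j$. The symmetric group $S_j$ acts by
permuting the upper indices. For $v\in\Lambda$, let $v^{(i)}$ be its copy in the
$i$th set of variables. Let
$\rho:\Lambda^{\otimes j}\to\Lambda^{\otimes (j-1)}$ be the substitution
$\theta^{(1)}_\alpha\mapsto\theta^{(2)}_\alpha$; the factors of the target are
numbered by $2,\dots,j$.

\begin{lem}\label{ext.lem}
For some $j\geq 2$, the element $f_j:=a^{(2)}u^{(3)}\cdots u^{(j)}$ is not of
the form $\rho(F_j)$ for an $S_j$-invariant $F_j\in\Lambda^{\otimes j}$.
\end{lem}

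Proof. Let $\theta_K$, for $K\subset\{1,\dots,t\}$, be the monomial basis of
$\Lambda$, and write $a=\sum a_K\theta_K$. Let
$\Gamma=\oplus_j\Gamma_j$ be the free supercommutative algebra on variables
$U_K$ of degree 1, where $U_K$ has the parity of $|K|$. Set
$$
U:=\textstyle{\sum}_KU_K\theta_K\in\Gamma\otimes\Lambda\qtq{and write}
U^2=\textstyle{\sum}_Kq_K\theta_K.
$$
Sending $U_K$ to the coefficient of $\theta_K$ in $u$ defines a homomorphism
$\Gamma\to\CC$, denoted by $M\mapsto M(u)$. Let $\mm$ be its kernel and $I$ the
ideal generated by the $q_K$. Then $I\subset\mm$, since $u^2=0$.

Expand
$$
U^{(1)}\cdots U^{(j)}=\textstyle{\sum}_M M\sigma_M,
$$
where $M$ runs through the monomial basis of $\Gamma_j$. Up to sign, the
$\sigma_M$ are the nonzero $S_j$-orbit sums of the monomials of
$\Lambda^{\otimes j}$. So they form a basis of the invariants. Hence every
invariant is of the form $(\lambda_j\otimes 1)(U^{(1)}\cdots U^{(j)})$ for a
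linear map $\lambda_j:\Gamma_j\to\CC$.

Assume that $F_j$ exists for every $j\geq 2$. Let $\lambda:\Gamma\to\CC$ be the
sum of the corresponding $\lambda_j$, with $\lambda_0=\lambda_1=0$. Note that
$$
\rho\bigl(U^{(1)}\cdots U^{(j)}\bigr)=(U^2)^{(2)}\,U^{(3)}\cdots U^{(j)}.
$$
Thus the equality $\rho(F_j)=f_j$ says that
$$
\sum_{K,M}\pm\lambda(q_KM)\,\theta_K^{(2)}\sigma_M=
\sum_{K,M}a_KM(u)\,\theta_K^{(2)}\sigma_M.
$$
Here $M$ runs through the monomials of $\Gamma_{j-2}$, and $\sigma_M$ is formed
in the factors $3,\dots,j$. The sign is negative only if $|K|$ and $M$ are both
odd, in which case $a_KM(u)=0$. Therefore
$$
\lambda(q_KM)=a_KM(u)\qtq{for every $K$ and every} M\in\Gamma.
\eqno{(\ref{ext.lem}.1)}
$$

In particular, $\lambda$ vanishes on $\mm I$ and on the odd part of $I$, but
not on $I$. So $I':=I\cap\ker\lambda$ is a ${\mathbb Z}/2$-graded ideal. The
image of $I$ in $A':=\Gamma/I'$ is spanned by a nonzero even element
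$\epsilon$, such that $\mm\epsilon=0$ and $q_K$ maps to $a_K\epsilon$. Thus
$U^2=\epsilon a$ in $A'\otimes\Lambda$.

It remains to make $A'$ finite dimensional. It is a finite module over the
polynomial ring generated by the even $U_K$. Let ${\mathfrak n}$ be the
intersection of $\mm$ with this ring. No element of $1+{\mathfrak n}$ kills
$\epsilon$. So, by Krull's intersection theorem,
$\epsilon\notin{\mathfrak n}^kA'$ for some $k$. Then
$A:=A'/{\mathfrak n}^kA'$ contradicts Lemma \ref{rigid.lem}. \qed

\begin{say}[Proof of Theorem \ref{poly.thm}]\label{poly.pf}
Fix $j$ as in Lemma \ref{ext.lem}. The element $f_j$ is symmetric in the
factors $3,\dots,j$. Since $u^2=0$, it is killed by the substitution
$\theta^{(i)}\mapsto\theta^{(k)}$ for $3\leq i<k$. For $i\geq 3$ and a scalar
$z$, (\ref{pair.prop}.3) gives that
$$
a^{(2)}\cdot u\bigl(\theta^{(2)}+z\theta^{(i)}\bigr)\equiv
a^{(2)}\Bigl(u^{(2)}+z\textstyle{\sum}_\alpha\theta^{(i)}_\alpha
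(\partial_\alpha u)^{(2)}\Bigr)=0 \mod z^2.
$$
So $f_j$ becomes divisible by $z^2$ after the substitution
$\theta^{(i)}\mapsto\theta^{(2)}+z\theta^{(i)}$.

Grade $\Lambda^{\otimes j}$ by ${\mathbb N}^t$, using the lower indices of the
variables. The above substitutions, $\rho$ and the $S_j$-action all preserve
this grading. Hence every homogeneous component of $f_j$ has the three
properties just listed, and some component $f'$ is not the image of an
invariant under $\rho$. Let $(d_1,\dots,d_t)$ be its multidegree and set
$n:=\sum d_\alpha$. The monomials of $u$ have degree $\geq 4$ and those of $a$
have degree 12, so $n>j$.

For a vector space $L$, the part of the exterior algebra of $L\otimes\CC^t$ of
multidegree $(d_1,\dots,d_t)$ is $\bigotimes_\alpha\bigwedge^{d_\alpha}L$.
The part of the symmetric algebra of $L\otimes\CC^n$ of multidegree
$(1,\dots,1)$ is $L^{\otimes n}$. Since the characteristic is 0,
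antisymmetrization and projection give maps
$$
\textstyle{\bigotimes_\alpha\bigwedge^{d_\alpha}}L
\stackrel{\iota}{\longrightarrow}L^{\otimes n}
\stackrel{\varpi}{\longrightarrow}
\textstyle{\bigotimes_\alpha\bigwedge^{d_\alpha}}L
\qtq{with} \varpi\circ\iota=1,
$$
which are natural in $L$. We use them for $L=\CC^{j-1}$ and $L=\CC^j$.

Set $f:=\iota(f')$. All of our permutations and substitutions are induced by
linear maps between these spaces $L$, so they commute with $\iota$ and
$\varpi$. This gives (1--3). If $F$ is as in (4), we may replace it by its part
of multidegree $(1,\dots,1)$. Then $\varpi(F)$ is invariant and
$\rho(\varpi(F))=\varpi(f)=f'$, contrary to the choice of $f'$. \qed
\end{say}

\section{Sums over roots}

We fix $n,j,f$ as in Theorem \ref{poly.thm}; this is the $n$ of Theorem
\ref{local.thm}. Set $D:=\dim Q=2^n$ and fix $c\geq 2$.

\begin{say}[The local model]\label{model.say}
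Let $B$ be a small ball around $(x_1^2,\dots,x_n^2)$ in the space of $n$-tuples
$\phi=(\phi_1,\dots,\phi_n)$ of polynomials of degree $\leq n$ on $\CC^n$.
Let $W$ be the space of pairs $(\phi,x)$, where $x$ is a zero of $\phi$ near
the origin. Solving for the constant terms of $\phi$ shows that $W$ is smooth.
The projection $W\to B$ is finite and flat of degree $D$. The push forward $E$
of $\OO_W$ is a free $\OO_B$-module, with the squarefree monomials as a basis.
We write $W_\phi$ for the fibers, $\Delta\subset B$ for the discriminant and
$J:=\det(\partial\phi_l/\partial x_p)$.

Let $V$ be the span of the squarefree monomials. Set $P:=B\times V^c$ and
$$
Z:=\{(\phi,\psi_1,\dots,\psi_c,x): x\in W_\phi,\
\psi_1(x)=\cdots=\psi_c(x)=0\}.
$$
Then $Z$ is a vector bundle over $W$, and the projection $\kappa:Z\to P$ is
finite. The fiber of $\kappa$ over $o:=(x_1^2,\dots,x_n^2,0,\dots,0)$ is
$\spec Q$. We use three properties of this setup.

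(\ref{model.say}.1) If $\phi\notin\Delta$, then the values at the $D$ points of
$W_\phi$ are linear coordinates on $V$.

(\ref{model.say}.2) Outside a subset of codimension $\geq 2$ in $B$, each
$W_\phi$ has at most one nonreduced point, and this point has length 2.
Indeed, $n\geq 3$, so our polynomials interpolate 2-jets at one point and
1-jets at two points. A nonreduced zero at a given point imposes $n+1$
conditions, and a zero of length $\geq 3$ imposes $n+2$ conditions. The claim
follows by counting dimensions.

At a point of length 2 the map $W\to B$ has the local form
$(\epsilon,b)\mapsto(\epsilon^2,b)$. Up to a unit $J$ is the Jacobian of this
map, so it is a unit times $\epsilon$.

(\ref{model.say}.3) The Grothendieck residue is an $\OO_B$-linear map
$\res:E\to\OO_B$ such that the pairing $(h,h')\mapsto\res(hh')$ is perfect, and
$$
\res(h)(\phi)=\sum_{w\in W_\phi}\frac{h(w)}{J(w)}\qtq{for}\phi\notin\Delta;
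$$
see \cite{SS} or \cite[Sec.5.1]{GH}.
\end{say}

\begin{defn}\label{G.defn}
Let $\phi\notin\Delta$. Consider the decompositions
$$
W_\phi=\{z\}\amalg S\amalg R,\qtq{where} |S|=j-2\qtq{and} |R|=D-j+1.
$$
Note that $R\neq\emptyset$, and that $f(z;S)$ makes sense by
(\ref{poly.thm}.1). Set
$$
\Phi_{z,S}:=\frac{1}{\psi_2(z)}\Bigl(\prod_{w\in R}\psi_2(w)-
\prod_{w\in R}\bigl(\psi_2(w)-\psi_2(z)\bigr)\Bigr).
$$
This is a homogeneous polynomial of degree $D-j$ in $\psi_2$. Summing over all
decompositions, we define
$$
G:=\sum_{z,S}f(z;S)\cdot\frac{\psi_1(z)^2}{J(z)^2}\cdot
\prod_{w\in S}\frac{\psi_1(w)}{J(w)}\cdot\Phi_{z,S}.
\eqno{(\ref{G.defn}.1)}
$$
It is a holomorphic function on $(B\setminus\Delta)\times V^c$, homogeneous of
degree $j$ in $\psi_1$ and of degree $D-j$ in $\psi_2$. It does not involve
$\psi_3,\dots,\psi_c$.
\end{defn}

\begin{prop}\label{g.prop}
With the above notation, the following hold.
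\begin{enumerate}
\item $G\circ\kappa$ extends to a holomorphic function $g$ on $Z$.
\item $g$ is constant on the fibers of $\kappa$.
\item There is no $H\in\OO_{P,o}$ such that $g=H\circ\kappa$.
\end{enumerate}
Thus $\TT(\kappa)_o\neq 0$.
\end{prop}

Proof. Take a point of $Z$ with $\phi\notin\Delta$ and with marked root $x$.
Since $\psi_1(x)=0$, only the terms with $x\in R$ contribute to
(\ref{G.defn}.1). Since $\psi_2(x)=0$, the factor $\Phi_{z,S}$ simplifies in
these terms, and we get that
$$
G\circ\kappa=\sum_{z,S:\ x\in R}f(z;S)\cdot\frac{\psi_1(z)^2}{J(z)^2}\cdot
\prod_{w\in S}\frac{\psi_1(w)}{J(w)}\cdot
\prod_{w\in R\setminus\{x\}}\bigl(\psi_2(w)-\psi_2(z)\bigr).
\eqno{(\ref{g.prop}.4)}
$$

Since $Z$ is smooth and flat over $B$, it is enough to prove (1) over those
points of $\Delta$ that are described in (\ref{model.say}.2). Near such a point
we pass to the double cover of $B$ with coordinates $(\epsilon,b)$. All $D$
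roots become holomorphic functions. Two of them, $p$ and $q$, are interchanged
by $\epsilon\mapsto-\epsilon$, and $p-q$ is divisible by $\epsilon$. The
functions $J(p),J(q)$ are units times $\epsilon$, and $J$ is a unit at the other
roots.

Assume first that $x=p$. Then $\psi_1(q)=\psi_1(q)-\psi_1(p)$ is divisible by
$\epsilon$. So $\psi_1(q)/J(q)$ is holomorphic, and so is every term of
(\ref{g.prop}.4). The case $x=q$ is the same.

Assume next that $x\neq p,q$. Up to interchanging $p$ and $q$, there are five
kinds of terms in (\ref{g.prop}.4). The table gives lower bounds for the orders
in $\epsilon$ of their factors; the column for $f$ uses (\ref{poly.thm}.2--3).
$$
\begin{array}{l|ccc}
 & f(z;S) & \mbox{powers of }1/J & \mbox{last product}\\
\hline
p\in R,\ q\in R & 0 & 0 & 0\\
p\in S,\ q\in R & 0 & -1 & 0\\
p\in S,\ q\in S & 1 & -2 & 0\\
p=z,\ q\in R & 0 & -2 & 1\\
p=z,\ q\in S & 2 & -3 & 0
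\end{array}
$$
Thus every term has at most a simple pole along $(\epsilon=0)$. The sum is
invariant under $\epsilon\mapsto-\epsilon$, so it has no pole. This proves (1).

Over $B\setminus\Delta$, claim (2) holds by the definition of $g$. In general,
let $x\neq x'$ be two points in the fiber of $\kappa$ over $(\phi,\psi)$. Choose
a sequence $\phi^{(k)}\to\phi$ outside $\Delta$. Since $W\to B$ is open, there
are roots $x^{(k)}\to x$ and ${x'}^{(k)}\to x'$ of $\phi^{(k)}$. By adding small
polynomials of degree $\leq 1$ to the $\psi_l$, we get a sequence
$\psi^{(k)}\to\psi$ such that $\psi^{(k)}$ vanishes at both of these roots.
Now (2) follows by continuity.

To prove (3), assume that $H$ exists. The space $Z$ is invariant under
rescaling each $\psi_l$, and $g$ is homogeneous for these actions. So we may
replace $H$ by its part of degree $(j,D-j,0,\dots,0)$ in
$(\psi_1,\dots,\psi_c)$. After shrinking $B$, this is a polynomial in
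$\psi_1,\psi_2$ whose coefficients are holomorphic on $B$, and $g=H\circ\kappa$
holds on all of $Z$.

Fix $\phi\notin\Delta$. By (\ref{model.say}.1), we can view $H-G$ as a
homogeneous polynomial of degree $D$ in the $2D$ independent variables
$\psi_1(w),\psi_2(w)$, for $w\in W_\phi$. It vanishes on each of the $D$
subspaces $\psi_1(w)=\psi_2(w)=0$. So each of its monomials involves every $w$,
and hence involves every $w$ exactly once.

Now let $\psi_2$ be the constant function 1. Then $\Phi_{z,S}=1$, and we obtain
that
$$
H(\phi,\psi_1,1)=\sum_{z,S}f(z;S)\frac{\psi_1(z)^2}{J(z)^2}
\prod_{w\in S}\frac{\psi_1(w)}{J(w)}+H',
\eqno{(\ref{g.prop}.5)}
$$
where $H'$ is a linear combination of squarefree monomials in the $\psi_1(w)$.

The left side of (\ref{g.prop}.5) is a form of degree $j$ on $E$ whose
coefficients are holomorphic on all of $B$. By (\ref{model.say}.3), there is an
$S_j$-invariant section $F$ of $E^{\otimes j}$, defined on all of $B$, such that
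$$
H(\phi,\psi_1,1)=\frac{2}{j!}\sum_{(w_1,\dots,w_j)\in W_\phi^j}
F(w_1,\dots,w_j)\prod_{i=1}^j\frac{\psi_1(w_i)}{J(w_i)}
\qtq{for}\phi\notin\Delta.
\eqno{(\ref{g.prop}.6)}
$$
We claim that
$$
F(w_2,w_2,w_3,\dots,w_j)=f(w_2;w_3,\dots,w_j)
\qtq{for all} w_2,\dots,w_j\in W_\phi.
\eqno{(\ref{g.prop}.7)}
$$
To see this, compare the coefficients of
$\psi_1(w_2)^2\psi_1(w_3)\cdots\psi_1(w_j)$ in (\ref{g.prop}.5) and
(\ref{g.prop}.6). If $w_2,\dots,w_j$ are distinct, then this monomial occurs
$j!/2$ times in (\ref{g.prop}.6), and we get (\ref{g.prop}.7). Otherwise the
monomial does not occur in (\ref{g.prop}.5), so the left side of
(\ref{g.prop}.7) is zero. The right side is then zero by
(\ref{poly.thm}.2--3).

Thus (\ref{g.prop}.7) is an equality between two sections of the free sheaf
$E^{\otimes(j-1)}$ over $B\setminus\Delta$. It therefore holds over $B$.
At the center of $B$ we get an invariant $F_0\in Q^{\otimes j}$ whose
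restriction to the diagonal is the class of $f$ in $Q^{\otimes(j-1)}$.
These algebras are ${\mathbb N}^n$-graded, and in multidegree $(1,\dots,1)$ they
agree with the polynomial rings. So the part of $F_0$ of this multidegree
contradicts (\ref{poly.thm}.4). \qed

\begin{say}[Proof of Theorem \ref{local.thm}]\label{local.pf}
Take $x$ and the nonconstant coefficients of the $\phi_l,\psi_l$ as coordinates
on $Z$. Then $\kappa$ has the form considered in (\ref{stable.say}.4), with
these coefficients as parameters. The monomials of $V$ span $Q$, so the germ of
$\kappa$ over $o$ is stable. Its local algebra is $Q$.

Multiply $h$ and $\kappa$ by identity maps so that their sources have the same
dimension. The resulting germs are stable and have local algebra $Q$, so they
are equivalent by (\ref{stable.say}.3). Such products do not affect the
vanishing of $\TT$. Hence $\TT(h)_0\neq 0$ by Proposition \ref{g.prop}. \qed
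\end{say}

\begin{say}[Proof of Corollary \ref{resultant.cor}]
The pairs consisting of a tuple of forms and a common zero form a smooth
variety. Its projection $\pi$ to the space of tuples is proper. Take $n+c$
general forms of degree $e$ in the ideal $(x_1^2,\dots,x_n^2)$. Their zero
scheme in $\PP^n$ is $\spec Q$, so $\pi$ is finite over a neighborhood of this
tuple. Since $e\geq n$, the forms of degree $e$ surject onto $Q$. As in
(\ref{local.pf}), the germ of $\pi$ is stable, and Theorem \ref{local.thm}
applies. \qed
\end{say}

\begin{rem}\label{embedded.rem}
Set $Y:=\kappa(Z)$. Then $Z$ is the normalization of $Y$, and the support of
$\kappa_*\OO_Z/\OO_Y$ consists of the points whose fiber has length $\geq 2$.
Every subscheme of length 2 of $\CC^n$ is a limit of pairs of distinct points,
and it imposes independent conditions on polynomials of degree $\leq 1$.
Together with the proof of (\ref{g.prop}.2), this shows that no irreducible
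component of the support lies over $\Delta$. On the other hand, $g$ gives a
nonzero section of $\kappa_*\OO_Z/\OO_Y$ that is supported over $\Delta$.
So this sheaf has an embedded prime.
\end{rem}

\section{Generic projections}\label{proj.sec}

\begin{lem}\label{quadric.lem}
If $N\geq(2^n-1)(n+c+1)$, then there is a stable germ
$(\CC^N,0)\to(\CC^{N+c},0)$ with local algebra $Q$ whose components are
polynomials of degree $\leq 2$. Moreover, the local algebra is spanned by $1$
and the coordinate functions of $\CC^N$.
\end{lem}

Proof. Let $I$ run through the nonempty subsets of $\{1,\dots,n\}$. As
coordinates on $\CC^N$ we use variables $z_I$, parameters $t_{l,I}$ for
$1\leq l\leq n+c$, and as many further parameters as needed. Set
$x_p:=z_{\{p\}}$. Let $h(z,t)$ have the $2^n-1+c$ components
$$
\begin{array}{ll}
z_I-x_pz_{I\setminus\{p\}} & \mbox{for $|I|\geq 2$, where $p=\min I$},\\[1ex]
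x_l^2+\sum_It_{l,I}z_I & \mbox{for $1\leq l\leq n$, and}\\[1ex]
\sum_It_{l,I}z_I & \mbox{for $n<l\leq n+c$}.
\end{array}
$$
The germ $(z,t)\mapsto(h(z,t),t)$ has local algebra $Q$, in which $z_I$ becomes
$\prod_{p\in I}x_p$.

We check (\ref{stable.say}.4). At $t=0$, the derivatives of $h$ with respect to
the $z_I$ with $|I|\geq 2$ form a unitriangular matrix in the first group of
components, and vanish in the other components. The constants and the
derivatives with respect to the $t_{l,I}$ span the remaining summand
$Q^{n+c}$. \qed

\begin{say}[Proof of Theorem \ref{main.thm}]
Set $C:=2^n(n+2)$, $N:=\dim X$ and $M:=N+c$. Then Lemma \ref{quadric.lem}
applies. Let ${\mathcal H}$ be the variety of those tuples
$\sigma=(\sigma_0,\dots,\sigma_M)$ of forms of degree $d$ that have no common
zero on $X$. We have finite morphisms
$$
\pi_\sigma:X\to\PP^M\qtq{and}
\Pi:{\mathcal H}\times X\to{\mathcal H}\times\PP^M.
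$$
We need to show that $\TT(\pi_\sigma)\neq 0$ for general $\sigma$.

First we find one such $\sigma$. Pick $x\in X$ and linear forms
$\ell_0,\dots,\ell_N$ such that $\ell_0(x)\neq 0$ and the $\ell_i/\ell_0$, for
$i\geq 1$, are local coordinates on $X$ centered at $x$. Write the germ of Lemma
\ref{quadric.lem} in these coordinates, and let $\Xi\subset X$ be its fiber at
$x$. Then $\Xi\cong\spec Q$, and the linear forms on $\PP^r$ surject onto
$H^0(\OO_\Xi(1))$. So the ideal sheaf $I_\Xi\subset\OO_{\PP^r}$ is 2-regular,
and $I_\Xi(d)$ is generated by global sections.

Set $\sigma_0:=\ell_0^d$. We claim that general
$\sigma_1,\dots,\sigma_M\in H^0(\PP^r,I_\Xi(d))$ have the following properties.
\begin{enumerate}
\item They have no common zero on $X\setminus\{x\}$.
\item They generate the ideal of $\Xi$ in $\OO_{X,x}$.
\item The germ of $(\sigma_1/\sigma_0,\dots,\sigma_M/\sigma_0)$ at $x$ is
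stable.
\end{enumerate}
Here (1) holds since $M>N$. Condition (2) is Zariski open. Given (2), condition
(3) is also open, since by (\ref{stable.say}.1) it says that a linear map
$\CC^M\oplus\OO_\Xi^N\to\OO_\Xi^M$ is surjective. The components of the germ of
Lemma \ref{quadric.lem}, multiplied by $\ell_0^d$, are forms of degree $d$ that
satisfy (2) and (3). This proves the claim.

Fix such a $\sigma\in{\mathcal H}$. The morphism $\Pi$ is an unfolding of the
stable germ of $\pi_\sigma$ at $x$, so it is trivial near $(\sigma,x)$ by
(\ref{stable.say}.2). Thus, for $\sigma'$ near $\sigma$, there is a point $x'$
near $x$ where the germ of $\pi_{\sigma'}$ is stable with local algebra $Q$.
Furthermore, $x'$ is the only point of its fiber in a fixed neighborhood of $x$.
By (1) and the compactness of $X$, this fiber has no points outside the
neighborhood either. Theorem \ref{local.thm} now shows that
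$\TT(\pi_{\sigma'})\neq 0$ for all $\sigma'$ in a nonempty Euclidean open subset
of ${\mathcal H}$.

Finally consider the complex (\ref{basic.defn}.1) for $\Pi$. There is a dense,
Zariski open ${\mathcal H}'\subset{\mathcal H}$ over which its terms, the
cokernels of its maps and its cohomology are flat. Since the characteristic is
0, we may also assume that the reduced fiber product in (\ref{basic.defn}.1) has
reduced fibers over ${\mathcal H}'$. Then $\TT(\pi_{\sigma'})$ is the
restriction of $\TT(\Pi)$ for every $\sigma'\in{\mathcal H}'$. The support of
$\TT(\Pi)$ is proper over ${\mathcal H}$, so
$$
\{\sigma'\in{\mathcal H}':\TT(\pi_{\sigma'})\neq 0\}
$$
is Zariski closed in ${\mathcal H}'$. It contains a nonempty Euclidean open set,
hence it equals ${\mathcal H}'$. \qed
\end{say}

\section{Stable germs}\label{stable.sec}

The following results are due to Mather \cite{Mat}; see
\cite[Chaps.3--4]{MN} for the holomorphic versions.

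\begin{say}\label{stable.say}
Let $h:(\CC^N,0)\to(\CC^M,0)$ be a finite holomorphic germ. Its
{\it local algebra} is $Q(h):=\OO_{\CC^N,0}/(h_1,\dots,h_M)$. Two germs are
{\it equivalent} if they differ by coordinate changes in the source and the
target. An {\it unfolding} of $h$ is a germ $(x,t)\mapsto(h_t(x),t)$ with
$h_0=h$. It is {\it trivial} if coordinate changes in the source and the target
that preserve $t$, and are the identity for $t=0$, transform it into
$(x,t)\mapsto(h(x),t)$.

(\ref{stable.say}.1) The germ $h$ is {\it stable} iff
$$
Q(h)^M=\CC^M+\textstyle{\sum}_iQ(h)\cdot\partial h/\partial x_i,
$$
where $\CC^M$ denotes the constant vectors.

(\ref{stable.say}.2) Every unfolding of a stable germ is trivial.

(\ref{stable.say}.3) Two stable germs $(\CC^N,0)\to(\CC^M,0)$ with isomorphic
local algebras are equivalent.

(\ref{stable.say}.4) Consider a finite germ of the form
$(x,t)\mapsto(h(x,t),t)$, where $h$ has $m$ components, and let $A$ be its local
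algebra. After eliminating the $t$-components, (\ref{stable.say}.1) says that
the germ is stable iff
$$
A^m=\CC^m+\textstyle{\sum}_iA\cdot\partial h/\partial x_i+
\textstyle{\sum}_k\CC\cdot\partial h/\partial t_k.
$$
\end{say}

\section{Open problems}

The dimensions that come out of our construction are very large, and we made no
attempt to minimize them.

\begin{ques}
What is the smallest dimension of a generic projection that is not seminormal?
What is the smallest corank of a finite stable germ whose image is not
seminormal?
\end{ques}

The splitting in (\ref{poly.pf}) divides by $\prod d_\alpha!$, so our method
says nothing in small characteristics.

\begin{ques}
Does Theorem \ref{main.thm} hold in every characteristic?
\end{ques}

\begin{ques}
Let $R$ be the local ring of the image of a stable germ. Which local algebras
occur in the fibers over the associated primes of $R^{\rm n}/R$?
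\end{ques}

\begin{thebibliography}{HRZ00}

\bibitem[Adk84]{Adk}
W.~A. Adkins, \emph{Weak normality and Lipschitz saturation for ordinary
singularities}, Compositio Math. \textbf{51} (1984), 149--157.

\bibitem[AH77]{AH}
A.~Andreotti and P.~Holm, \emph{Quasianalytic and parametric spaces}, Real and
complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, pp.~13--97.

\bibitem[Bom73]{Bom}
E.~Bombieri, \emph{Seminormalit\`a e singolarit\`a ordinarie}, Symposia
Mathematica XI, Academic Press, 1973, pp.~205--210.

\bibitem[DM19]{DM}
R.~Datta and T.~Murayama, \emph{Permanence properties of $F$-injectivity},
arXiv:1906.11399.

\bibitem[Doh08]{Doh}
D.~C. Doherty, \emph{Singularities of generic projection hypersurfaces}, Proc.
Amer. Math. Soc. \textbf{136} (2008), 2407--2415.

\bibitem[GH78]{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley,
1978.

\bibitem[GT80]{GT}
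S.~Greco and C.~Traverso, \emph{On seminormal schemes}, Compositio Math.
\textbf{40} (1980), 325--365.

\bibitem[HRZ00]{HRZ}
H.~Haghighi, J.~Roberts and R.~Zaare-Nahandi, \emph{Some properties of finite
morphisms on double points}, Compositio Math. \textbf{121} (2000), 35--53.

\bibitem[IE78]{IE}
A.~Iarrobino and J.~Emsalem, \emph{Some zero-dimensional generic singularities;
finite algebras having small tangent space}, Compositio Math. \textbf{36}
(1978), 145--188.

\bibitem[Jel19]{Jel}
J.~Jelisiejew, \emph{Elementary components of Hilbert schemes of points}, J.
London Math. Soc. \textbf{100} (2019), 249--272.

\bibitem[Kol16]{Kol}
J.~Koll\'ar, \emph{Variants of normality for Noetherian schemes}, Pure Appl.
Math. Q. \textbf{12} (2016), 1--31.

\bibitem[Mat69]{Mat}
J.~N. Mather, \emph{Stability of $C^\infty$ mappings, IV: Classification of
stable germs by ${\mathbb R}$-algebras}, Publ. Math. IH\'ES \textbf{37} (1969),
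223--248.

\bibitem[MN20]{MN}
D.~Mond and J.~J. Nu\~no-Ballesteros, \emph{Singularities of mappings},
Grundlehren der mathematischen Wissenschaften, vol.~357, Springer, 2020.

\bibitem[RZ84]{RZ}
J.~Roberts and R.~Zaare-Nahandi, \emph{Transversality of generic projections and
seminormality of the image hypersurfaces}, Compositio Math. \textbf{52} (1984),
211--220.

\bibitem[SF94]{SF}
A.~V. Stoyanovsky and B.~L. Feigin, \emph{Functional models for representations
of current algebras and semi-infinite Schubert cells}, Funct. Anal. Appl.
\textbf{28} (1994), 55--72.

\bibitem[SS75]{SS}
G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen
Durchschnitten}, J. Reine Angew. Math. \textbf{278/279} (1975), 174--190.

\bibitem[Zaa84]{Zaa}
R.~Zaare-Nahandi, \emph{Seminormality of certain generic projections},
Compositio Math. \textbf{52} (1984), 245--274.

\end{thebibliography}

\end{document}
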